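\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\mo}{mo}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Tr}{Trace}

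\begin{document}

\title[Singular values of Fredholm modules on fractals]{Singular Values of Fredholm Modules on P.C.F. Self-Similar Fractals and their Conformal Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the size of the commutators $[F,a]$ in the Fredholm module which Cipriani and Sauvageot associate with a regular harmonic structure on a post critically finite fractal. For every continuous $a$ and all $0<p<\infty$, $0<q\le\infty$, the $\cL^{(p,q)}$ quasi-norm of $[F,a]$ is equivalent to the $\ell^{(p,q)}$ quasi-norm of a sequence of mean oscillations. Unless $F=1$, the commutators of the functions of finite energy generate exactly the ideal $\cL^{(d_S,2)}$. In particular, the $d_S$-energy functional always vanishes identically. The module is densely summable in every ideal not contained in the trace class and, in the absence of cut points, in no other. In that case a nonzero self-similar conformal energy exists at an exponent $\delta<d_S$. On the Sierpinski gasket it is the coefficient of a Weyl law.
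\end{abstract}

\maketitle

\section{Introduction and outline of the results.}

In the quantized calculus of A. Connes [C], the differential of a function $a$ on a compact space is its commutator with the symmetry $F$ of a Fredholm module, and the regularity of $a$ is read from the decay of the singular values $\mu_n([F,a])$. For the Hilbert transform on the circle this dictionary is exact: by a theorem of V. Peller [Pe], $[F,a]$ lies in the Schatten class $\cL^p$ if and only if $a$ lies in a Besov space. Analogues are known for singular integrals on Euclidean spaces [JW], [RS] and on spaces of homogeneous type [Hy], and for martingale transforms [CP], [WZ].

\medskip\noindent
F. Cipriani and J.-L. Sauvageot [CS2] attached a Fredholm module $(F,\cH)$ to each regular harmonic structure on a post critically finite (p.c.f.) fractal $K$. Here $\cH$ is the module of square integrable $1$-forms of the Dirichlet form $(\cE,\cF)$, and $F$ is the reflection in the exact forms. Their main result is that $|[F,a]|^{d_S}$ has finite Dixmier trace for $a\in\cF$, where $d_S$ is the spectral dimension. They showed that the functional $\Phi_\omega^{d_S}(a)=\tau_\omega(|[F,a]|^{d_S})$ is self-similarly invariant, and proposed it as a conformal invariant of $K$.

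\medskip\noindent
The closest later work is that of M. Ionescu, L. Rogers and A. Teplyaev [IRT]. They extended the bound of [CS2] to more general spaces, and observed that it is weaker than the property $[F,a]\in\cL^{(d_S,\infty)}$ stated there. On finitely ramified sets they found a Hodge decomposition of $\cH$, and proved that the module is trivial exactly when $K$ is a tree. They also showed that summability below $d_S$ can occur, and related it to the pressure function of the harmonic extension matrices. These are upper estimates. They do not identify the functions whose commutator has a given size, nor the best ideal.

\medskip\noindent
In this work we answer both questions for every regular harmonic structure on every connected p.c.f. fractal. We prove (Theorem \ref{peller}) that
\[
\|[F,a]\|_{p,q}\asymp\bigl\|\bigl(\mo(a\circ F_w)\bigr)_{w}\bigr\|_{p,q}\,,\qquad a\in C(K),\quad 0<p<\infty,\quad 0<q\le\infty,
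\]
where $w$ runs over all cells and $\mo$ is a mean oscillation along the cycles of the first generation. For functions of finite energy we obtain (Theorem \ref{energy})
\[
\sum_{n\ge1}n^{\frac2{d_S}-1}\mu_n([F,a])^2\le C\,\cE[a]\,.
\]
This is optimal in a strong sense: unless $F=1$, every nonincreasing sequence for which the series converges is dominated by the singular values of some $[F,a]$ with $a\in\cF$. The inequality gives $\mu_n([F,a])=o(n^{-1/d_S})$. Thus the $(d_S,\infty)$-summability stated in [CS2] is true, but \emph{the functional $\Phi^{d_S}_\omega$ is identically zero}.

\medskip\noindent
The exponent $d_S$ therefore belongs to the algebra $\cF$ and not to the module. The module itself is densely summable in every ideal not contained in $\cL^1$. If $K$ has no cut points, only constants have trace class commutators (Theorem \ref{dense}), and $[F,a]\in\cL^{(p,q)}$ describes a martingale Besov space which does not depend on the harmonic structure (Theorem \ref{besov}). For such $K$ we replace $\Phi^{d_S}_\omega$ by a nonzero self-similar energy, homogeneous of a degree $\delta\in[1,d_S)$ (Theorem \ref{conformal}). Under an irreducibility condition, which the Sierpinski gasket satisfies, this energy is a multiple of $\lim_n n\,\mu_n([F,a])^\delta$ (Theorem \ref{weyl}).

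\medskip\noindent
The use of oscillation sequences goes back to [RS]. The kernel estimates on which that approach relies are replaced here by a finiteness property of cycles (Lemma \ref{critical}). The gap $\delta<d_S$ is a quantitative form of the singularity of energy measures [Ku], [BST], [HN]. The Weyl law follows the renewal method of J. Kigami and M. Lapidus [KL], with a theorem of Y. Guivarc'h and \'E. Le Page [GL] in place of scalar renewal theory. We do not prove a Weyl law without the irreducibility condition, and we do not treat infinitely ramified sets.

\section{Harmonic Structures and their Hilbert Modules}

This section fixes the notation and prepares three elementary tools. The background is in [Ki].

Throughout, $(K,\cS,\{F_i:i\in\cS\})$, with $\cS=\{1,\dots,N\}$ and $N\ge2$, is a connected p.c.f. self-similar structure. Its coding map is $\pi:\Sigma=\cS^{\mathbb N}\to K$, its post critical set is $\mathcal P$ and its boundary is $V_0=\pi(\mathcal P)$. We put $d:=\#V_0-1$. We fix a regular harmonic structure $(D,\mathbf r)$, so that $0<r_i<1$, with Dirichlet form $(\cE,\cF)$, and we set $\cF_0:=\{a\in\cF:a|_{V_0}=0\}$.

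Let $W_m:=\cS^m$, and let $W_*$ be the set of all words, including the empty one. For $w=w_1\dots w_m$ put $|w|=m$, $F_w=F_{w_1}\circ\dots\circ F_{w_m}$, $K_w=F_w(K)$ and $r_w=r_{w_1}\cdots r_{w_m}$. Put $V_m=\bigcup_{w\in W_m}F_w(V_0)$ and $V_*=\bigcup_mV_m$. If $w=vs$ we write $v\le w$ and $s=w/v$. An \emph{antichain} is a set of pairwise incomparable words.

Functions are real valued, and $\osc(a):=\max a-\min a$. Spaces are complexified when spectral theory requires it. Constants $c,C>0$ may depend on $K$, $(D,\mathbf r)$ and the exponents in use.

\begin{prop}{\bf [Ki] (Cells and energy)}\label{kigami}

i) One has $\pi^{-1}(V_0)=\mathcal P$, and $K_v\cap K_w=F_v(V_0)\cap F_w(V_0)$ for incomparable $v,w$. Hence $K_w\cap V_{|w|}=F_w(V_0)$, the points of $V_*$ have finitely many addresses, and all other points have exactly one. The diameter of $K_w$ tends to $0$ as $|w|\to\infty$, and $K$ is locally arcwise connected.

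ii) $\cF$ is a dense subalgebra of $C(K)$, $\cE^{1/2}$ is a Hilbert norm on $\cF/\R$, and $\osc(a)^2\le C\cE[a]$. A continuous $a$ is in $\cF$ if and only if all $a\circ F_i$ are, and then $\cE[a]=\sum_ir_i^{-1}\cE[a\circ F_i]$.

iii) Each function on $V_m$ has a unique extension of least energy, called $m$-harmonic (harmonic if $m=0$). It is $\cE$-orthogonal to the functions vanishing on $V_m$. A function $a$ is $m$-harmonic if and only if all $a\circ F_w$, $w\in W_m$, are harmonic. Harmonic functions are $m$-harmonic for all $m$ and obey the maximum principle. The piecewise harmonic functions, those which are $m$-harmonic for some $m$, are dense in $\cF$ and in $C(K)$.
\end{prop}

\begin{defn}{\bf (Spectral dimension)}
Let $d_H$ solve $\sum_ir_i^{d_H}=1$, and put $d_S:=2d_H/(d_H+1)$. This is the spectral exponent of $\cE$ for the self-similar measure with weights $r_i^{d_H}$.
\end{defn}

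The energy measures $\Gamma(a)$, normalized by $\Gamma(a)(K)=\cE[a]$, have no atoms (see [IRT, Section 2]), and they satisfy $\Gamma(a)=\sum_ir_i^{-1}(F_i)_*\Gamma(a\circ F_i)$. The module $\cH$ of [CS1] is the completion of the span of the symbols $b\,\partial a$, with $a\in\cF$ and $b$ bounded Borel, for the scalar product
\[
\langle b\,\partial a,b'\,\partial a'\rangle=\int_Kbb'\,d\Gamma(a,a')\,.
\]
Bounded Borel functions act on $\cH$, and $\partial(ab)=a\,\partial b+b\,\partial a$. Each $\xi\in\cH$ defines a measure without atoms, $\lambda_\xi(B):=\|1_B\xi\|^2$.

\begin{defn}{\bf [CS2] (The Fredholm module)}
Let $P$ be the projection onto the closed subspace $\partial\cF$, let $Q:=1-P$, and let $F:=P-Q$. We put $T(a):=PaQ$.
\end{defn}

Since $[F,a]=2(T(a)-T(a)^*)$, the singular values of $[F,a]$ are those of $2T(a)$, each repeated twice.

The formula $U_w^*(b\,\partial a):=r_w^{-1/2}(b\circ F_w)\,\partial(a\circ F_w)$ defines an isometry $(U_i^*)_{i\in\cS}:\cH\to\cH^N$. It is onto, because every element of $\cF$ has the form $a\circ F_i$ with $a\in\cF$. So the $U_w$ are isometries, and
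\[
U_{vw}=U_vU_w,\qquad U_wU_w^*=1_{K_w},\qquad aU_w=U_w(a\circ F_w).
\]
For $f\in\cF_0$ let $f^{[w]}\in\cF_0$ be equal to $f\circ F_w^{-1}$ on $K_w$ and to $0$ elsewhere. Then $\partial f^{[w]}=r_w^{-1/2}U_w\partial f$.

Write $P=E+P_0$, where $E$ projects onto $\cH_0:=\{\partial h:h\text{ harmonic}\}$, which has dimension $d$, and $P_0$ projects onto $\partial\cF_0$. The operator $U_w^*$ preserves $\cH_0$ and $P\cH$. The operator $U_w$ therefore preserves $Q\cH$, and it also preserves $P_0\cH$. In particular
\begin{equation}\label{inv}
PU_wQ=0,\qquad P_0U_w^*Q=0.
\end{equation}
It follows that
\begin{equation}\label{cell}
T(1_{K_w})=PU_wEU_w^*Q
\end{equation}
has finite rank. By uniform approximation, $T(a)$ is compact for all $a\in C(K)$.

Put $\cH_m:=\bigoplus_{w\in W_m}U_w\cH_0$ and $\cX:=\{\partial f:f\in\cF_0\text{ is $1$-harmonic}\}$. The \emph{cycles of the first generation} form the space $\cZ:=\cH_1\ominus(\cH_0\oplus\cX)$, of dimension
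\begin{equation}\label{dimZ}
k=Nd+1-\#V_1 .
\end{equation}
Let $X$ and $Z$ be the projections onto $\cX$ and $\cZ$.

\begin{prop}{\bf [IRT] (Hodge decomposition)}
One has $P_0\cH=\bigoplus_{w\in W_*}U_w\cX$ and $Q\cH=\bigoplus_{w\in W_*}U_w\cZ$. In particular $F=1$ if and only if $k=0$.
\end{prop}
\begin{proof}
If $f\in\cF$ vanishes on $V_1$, then $\partial f\in\bigoplus_iU_iP_0\cH$ is orthogonal to $\cH_1$. Hence $\cZ\subset Q\cH$. We have $\cH_{m+1}=\cH_m\oplus\bigoplus_{w\in W_m}U_w(\cX\oplus\cZ)$. The union of the $\cH_m$ is dense, since it contains $1_{K_w}\partial h$ for all $w$ and all piecewise harmonic $h$. Finally $U_w\cX\subset P_0\cH$ and $U_w\cZ\subset Q\cH$.
\end{proof}

Thus $Q=Z+\sum_iU_iQU_i^*$, and so
\begin{equation}\label{selfsim}
[F,a]=\sum_{i\in\cS}U_i[F,a\circ F_i]U_i^*-2[Z,a],\qquad \operatorname{rank}\,[Z,a]\le2k.
\end{equation}

For a countable family $x$ of numbers with nonincreasing rearrangement $(x_n^\downarrow)_{n\ge1}$ of the moduli, and for $0<p<\infty$, $0<q\le\infty$, the quasi-norm of the Lorentz space $\ell^{(p,q)}$ is
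\begin{equation}\label{lorentz}
\|x\|_{p,q}:=\bigl\|(n^{\frac1p-\frac1q}x^\downarrow_n)_n\bigr\|_{\ell^q}\asymp\bigl\|\bigl(2^j\,\#\{w:|x_w|>2^j\}^{1/p}\bigr)_{j\in\mathbb Z}\bigr\|_{\ell^q}.
\end{equation}
Applied to singular values, it defines the ideal $\cL^{(p,q)}$. We write $\cL^p=\cL^{(p,p)}$, with quasi-norm $\|\cdot\|_p$, and $\rho(t,S):=\#\{n:\mu_n(S)>t\}$.

Call a weight $m:W_*\to[0,\infty)$ \emph{admissible} if $\sum_{s\in W_n}m_s$ grows at most polynomially in $n$ and $\max_{s\in W_n}m_s$ decays exponentially.

\begin{lem}\label{tree}
If $m$ is admissible, then $(\cM x)_w:=\sum_{s\in W_*}m_sx_{ws}$ defines a bounded operator on $\ell^{(p,q)}(W_*)$ for all $0<p<\infty$, $0<q\le\infty$. So $\|(\cM x^2)^{1/2}\|_{p,q}\le C\|x\|_{p,q}$.
\end{lem}
\begin{proof}
Let $\cM_n$ be the part of the sum with $|s|=n$. The map $(w,s)\mapsto ws$ is injective on $W_*\times W_n$. Hence $\|\cM_nx\|_p^p\le(\max_{W_n}m_s)^p\|x\|_p^p$ for $p\le1$. For $p>1$, H\"older's inequality gives $\|\cM_nx\|_p^p\le(\sum_{W_n}m_s)^{p-1}(\max_{W_n}m_s)\|x\|_p^p$. These bounds decay exponentially, so $\cM$ is bounded on every $\ell^p$. Real interpolation [BL, Section 5.3] gives the Lorentz spaces. For the last assertion use the exponents $(p/2,q/2)$.
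\end{proof}

\begin{lem}\label{weight}
The weight $m_s:=(1+|s|)^2\,\|U_s^*|_{\cH_1}\|^2$ is admissible, and $m_\emptyset=1$.
\end{lem}
\begin{proof}
We have $\|U_s^*|_{\cH_1}\|^2\le\sum_j\lambda_{\xi_j}(K_s)$, where $(\xi_j)$ is an orthonormal basis of $\cH_1$. As these measures have no atoms, the sum of the left side over $W_n$ is at most $\dim\cH_1$, and its maximum over $W_n$ tends to $0$. The maximum is submultiplicative in $n$, because $U_s^*\cH_1\subset\cH_1$. So it decays exponentially.
\end{proof}

From now on $m$ and $\cM$ refer to this weight. The kernel of $\cM^d$ is $m^{(d)}_s=\sum m_{s_1}\cdots m_{s_d}$, where the sum runs over all factorizations $s=s_1\cdots s_d$ into possibly empty words.

Fix $n_0\ge1$ such that no cell $K_s$ with $s\in W_{n_0}$ contains two points of $V_0$.

\begin{lem}\label{extension}
For $\eta\in\cH_0$ and $|s|\le n_0$ there is $\xi\in P\cH$ with $U_s^*\xi=\eta$ and $\|\xi\|\le C\|\eta\|$. If $|s|=n_0$, one can take $\xi\in P_0\cH$. Moreover
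\begin{equation}\label{below}
\|PU_w\xi'\|\ge c\|\xi'\|,\qquad w\in W_*,\quad \xi'\in P\cH.
\end{equation}
\end{lem}
\begin{proof}
Write $\eta=\partial h$. If $|s|=n_0$ and $K_s$ contains a point of $V_0$, choose the additive constant so that $h\circ F_s^{-1}$ vanishes there. Let $f$ be the $|s|$-harmonic function equal to $r_s^{1/2}h\circ F_s^{-1}$ on $F_s(V_0)$ and to $0$ on the rest of $V_{|s|}$. Then $\xi=\partial f$ has the required properties. The constant is uniform because there are finitely many $s$.

To prove (\ref{below}) for $\xi'=\eta\in\cH_0$, pair $U_w\eta$ with $\xi$ if $w=s$ has length at most $n_0$. Pair it with $U_v\xi\in P\cH$ if $w=vs$ with $|s|=n_0$. In both cases the result is $\|\eta\|^2$. In general, $PU_w\xi'=U_wP_0\xi'+PU_wE\xi'$ is an orthogonal sum.
\end{proof}

\section{Commutators and Mean Oscillations.}

For a probability measure $\sigma$ on $K$, let $\mo_\sigma(a):=\inf_{t\in\R}\|a-t\|_{L^2(\sigma)}$ be the mean oscillation of $a$. We first select the measures adapted to $F$.

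\begin{lem}\label{basis}
There is an orthonormal basis $\zeta_1,\dots,\zeta_k$ of $\cZ$ whose measures $\lambda_j:=\lambda_{\zeta_j}$ satisfy
\[
\|(1-Z)aZ\|_2^2\asymp\sum_{j=1}^k\mo_{\lambda_j}(a)^2,\qquad a\in C(K).
\]
\end{lem}
\begin{proof}
Put $\lambda(B):=\|1_BZ\|_2^2$. This measure is the sum of the $\lambda_\zeta$ over any orthonormal basis of $\cZ$. The map $a\mapsto aZ$ extends to an isometry of $L^2(\lambda)$ into $\cL^2$. Let $\mathcal N:=\{a\in L^2(\lambda):a\cZ\subset\cZ\}$.

Each $a\in\mathcal N$ acts on $\cZ$ as a symmetric operator, and $a\zeta=t\zeta$ means that $a=t$ almost everywhere for $\lambda_\zeta$. So the elements of $\mathcal N$ are bounded, and they commute as operators on $\cZ$. Let $(\zeta_j)$ be a common eigenbasis. Then $a\in\mathcal N$ if and only if $a$ is $\lambda_j$-a.e. constant for each $j$.

The two sides of the assertion equal $\|a\|^2_{L^2(\lambda)}-\|ZaZ\|_2^2$ and $\|a\|^2_{L^2(\lambda)}-\sum_j(\int a\,d\lambda_j)^2$. Both are nonnegative quadratic forms on $L^2(\lambda)$ with kernel $\mathcal N$, and both differ from $\|a\|^2_{L^2(\lambda)}$ by a form of finite rank. So both are comparable to $\operatorname{dist}(a,\mathcal N)^2$.
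\end{proof}

\begin{defn}{\bf (Mean oscillation along cycles)}
With such a basis, put $\mo(a):=\bigl(\sum_j\mo_{\lambda_j}(a)^2\bigr)^{1/2}$.
\end{defn}

Clearly $\mo(a)\le\sqrt k\,\osc(a)$. On the Sierpinski gasket $k=1$, and $\lambda_1$ is the energy measure of the harmonic flow around the central hole.

A small cell may be crossed by cycles of all earlier generations. The next lemma says that a bounded number of generations account for all of them.

\begin{lem}\label{critical}
Each $u\in W_*$ has a set $\Cr(u)$ of at most $d+1$ prefixes with the following property. For all $w\le u$ and $\zeta\in\cZ$ there are $z_v\in\cZ$ such that
\[
U_{u/w}^*\zeta=\sum_{v\in\Cr(u),\,v\ge w}U^*_{u/v}z_v,\qquad (1+|v/w|)^2\|z_v\|^2\le C\,m^{(d)}_{v/w}\|\zeta\|^2 .
\]
\end{lem}
\begin{proof}
Put $\cC_s:=EU_s^*Q\cH\subset\cH_0$. By the Hodge decomposition, $\cC_s$ is the sum of the spaces $U_t^*\cZ$ over the nonempty suffixes $t$ of $s$. Thus $\cC_\emptyset=0$ and $\cC_{is}=\cC_s+U_{is}^*\cZ$.

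We claim that there are only finitely many different spaces
\[
\cY_s:=\{\eta\in\cH_0:U_s^*\eta\in\cC_s\}.
\]
Indeed, $\cH_0\ominus\cC_s=\{\xi\in\cH_0:U_s\xi\in P\cH\}$. So $\eta\in\cY_s$ if and only if $\eta\perp U_s\xi$ for all such $\xi$. Each such $U_s\xi$ is the differential of an element of
\[
\mathcal B_s:=\{f\in\cF:\partial f=1_{K_s}\partial f\}.
\]
Conversely, let $f\in\mathcal B_s$. Then $\xi:=EU_s^*\partial f$ satisfies $\partial f-U_s\xi=U_sP_0U_s^*\partial f\in P_0\cH$. Hence $U_s\xi\in P\cH$ and $\langle\eta,U_s\xi\rangle=\langle\eta,\partial f\rangle$. So $\cY_s$ consists of the $\eta\in\cH_0$ orthogonal to $\partial\mathcal B_s$, and it depends only on the restriction of $\mathcal B_s$ to $V_0$. By the Leibniz rule this restriction is a unital subalgebra of $\R^{V_0}$. There are finitely many of these, which proves the claim.

Call a proper prefix $v$ of $u$ \emph{critical} if $\cC_{is}\ne\cC_s$, where $u/v=is$ with $i\in\cS$. There are at most $d$ critical prefixes, since $\dim\cH_0=d$. Let $\Cr(u)$ consist of these and of $u$. If $w=u$, take $z_u=\zeta$.

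Now let $w<u$ and put $z_u=0$. For $w\le v\le u$ we construct $x_v\in\cH_1$ with $U^*_{u/v}x_v\in\cC_{u/v}$, starting from $x_w=\zeta$. Suppose $v<u$ and $u/v=is$. If $v$ is not critical, put $z_v=0$. If $v$ is critical, we use that $U_i^*x_v\in U_i^*\cZ+\cY_s$. There are finitely many pairs $(i,\cY_s)$, so we can choose $z_v\in\cZ$ with $\|z_v\|\le C\|x_v\|$ and $U_i^*(x_v-z_v)\in\cY_s$. In both cases $x_{vi}:=U_i^*(x_v-z_v)$ has the required property.

At the end $x_u\in\cC_\emptyset=0$, and the identity follows by telescoping. Let $v_1<\dots<v_l$ be the critical prefixes with $v_j\ge w$, and put $v_0=w$. Then
\[
\|z_{v_j}\|\le C\|\zeta\|\prod_{i=1}^j\|U^*_{v_i/v_{i-1}}|_{\cH_1}\|,\qquad j\le l\le d.
\]
The estimate follows, since $1+|v_j/w|\le\prod_{i\le j}(1+|v_i/v_{i-1}|)$.
\end{proof}

For $a\in C(K)$ put
\[
\beta_w:=\|P(a\circ F_w)Z\|_2,\qquad \beta^*:=(\cM^d\beta^2)^{1/2}\ge\beta .
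\]
For $A\subset W_*$ let $Q_A$ be the projection onto $\bigoplus_{w\in A}U_w\cZ$. The following upper bound allows an arbitrary set $A$, and this freedom will yield the lower bound as well.

\begin{prop}\label{upper}
For all $0<p<\infty$, $0<q\le\infty$ and $A\subset W_*$ one has $\|T(a)Q_A\|_{p,q}\le C\|1_A\beta^*\|_{p,q}$, with $C$ independent of $a$ and $A$.
\end{prop}
\begin{proof}
As $T(a)$ is compact, we may assume that $A$ is finite. By (\ref{inv}), $T(a)Q_A=T_1+T_2$, where
\[
T_1=\sum_{w\in A}U_wP_0(a\circ F_w)ZU_w^*,\qquad T_2=\sum_{w\in A}PU_wE(a\circ F_w)ZU_w^*.
\]

Let $\zeta=\sum_{w\in A}U_w\zeta_w$ with $\zeta_w\in\cZ$, and put $\zeta_w=0$ for $w\notin A$. The vector $T_1\zeta$ lies in $\bigoplus_uU_u\cX$. By Lemma \ref{critical} its components are
\[
XU_u^*T_1\zeta=\sum_{w\le u}X(a\circ F_u)U_{u/w}^*\zeta_w=\sum_{v\in\Cr(u)}XU^*_{u/v}(a\circ F_v)\,y_{u,v},
\]
where $y_{u,v}\in\cZ$ is the sum over $w\le v$ of the vectors $z_v$ attached to $u$, $w$ and $\zeta_w$. The Cauchy--Schwarz inequality gives $\|y_{u,v}\|^2\le C\sum_{w\le v}m^{(d)}_{v/w}\|\zeta_w\|^2$. Also $\sum_{u\ge v}\|XU^*_{u/v}(a\circ F_v)Z\|_2^2\le\beta_v^2$. Since $\#\Cr(u)\le d+1$, we get
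\[
\|T_1\zeta\|^2\le C\sum_v\beta_v^2\sum_{w\le v}m^{(d)}_{v/w}\|\zeta_w\|^2=C\sum_{w\in A}(\beta^*_w)^2\|\zeta_w\|^2.
\]
So $T_1^*T_1$ is dominated by a diagonal operator with entries $C(\beta_w^*)^2$, $w\in A$, each of multiplicity $k$. Hence $\|T_1\|_{p,q}\le C\|1_A\beta^*\|_{p,q}$.

For $\xi\in\cH$ write $P\xi=\sum_uU_u\xi_u$, with $\xi_\emptyset\in\cH_0\oplus\cX$ and $\xi_u\in\cX$ for $u\neq\emptyset$. Only the terms with $u\le w$ contribute to $EU_w^*P\xi$, so $\|EU_w^*P\xi\|^2\le C\sum_{u\le w}m_{w/u}\|\xi_u\|^2$. Therefore
\[
\|T_2^*\xi\|^2\le\sum_{w\in A}\beta_w^2\|EU_w^*P\xi\|^2\le C\sum_u\bigl(\cM(1_A\beta^2)\bigr)_u\|\xi_u\|^2 .
\]
By Lemma \ref{tree}, $\|T_2\|_{p,q}\le C\|1_A\beta\|_{p,q}$.
\end{proof}

We come to the analogue of Peller's theorem.

\begin{thm}{\bf (Commutators and Lorentz ideals)}\label{peller}
Let $(D,\mathbf r)$ be a regular harmonic structure on a connected p.c.f. self-similar structure, and let $0<p<\infty$, $0<q\le\infty$. Then for all $a\in C(K)$
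\[
c\,\bigl\|(\mo(a\circ F_w))_{w\in W_*}\bigr\|_{p,q}\le\|[F,a]\|_{p,q}\le C\,\bigl\|(\mo(a\circ F_w))_{w\in W_*}\bigr\|_{p,q}.
\]
\end{thm}
\begin{proof}
We may assume $k\ge1$. For $s\ne\emptyset$ we have $ZU_s^*(a\circ F_w)Z=Z(a\circ F_{ws})EU_s^*Z$. Hence
\[
\beta_w^2\le\|(1-Z)(a\circ F_w)Z\|_2^2=\beta_w^2+\sum_{s\ne\emptyset}\|ZU_s^*(a\circ F_w)Z\|_2^2\le(\cM\beta^2)_w .
\]
By Lemmas \ref{tree} and \ref{basis}, it is enough to prove $\|T\|_{p,q}\asymp\|\beta\|_{p,q}$, where $T=T(a)$. The upper bound for $T$ follows from Proposition \ref{upper} and Lemma \ref{tree}.

Suppose now that $T\in\cL^{(p,q)}$. Since $TU_wZ=PU_wP(a\circ F_w)Z$, inequality (\ref{below}) gives
\begin{equation}\label{column}
\|TU_wZ\|_2\ge c\,\beta_w .
\end{equation}
Fix $p_1>\max(p,2)$. We have $\sum_{w,j}\|TU_w\zeta_j\|^{p_1}\le\|T\|_{p_1}^{p_1}<\infty$, so $\beta\in\ell^{p_1}$.

For a constant $\Theta>1$ put $G:=\{w:(\beta_w^*)^2\le\Theta\beta_w^2\}$. Then
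\[
\beta^2\le1_G\beta^2+\Theta^{-1}\cM^d\beta^2,
\]
and we iterate this inequality. By Lemma \ref{tree} we can fix $\Theta$, independently of $a$, so large that $(\Theta^{-1}\cM^d)^n\to0$ on $\ell^{p_1/2}$ and $\sum_n(\Theta^{-1}\cM^d)^n$ is bounded on $\ell^{(p/2,q/2)}$. We obtain $\beta^2\le\sum_n(\Theta^{-1}\cM^d)^n(1_G\beta^2)$, and so
\begin{equation}\label{good}
\|\beta\|_{p,q}\le C\|1_G\beta\|_{p,q}.
\end{equation}

For $t>0$ consider the finite set $A:=\{w\in G:t<\beta_w\le2t\}$ and the operator $S:=TQ_A$. Its rank is at most $k\,\#A$. By (\ref{column}), $\|S\|_2^2\ge c_1t^2\,\#A$. By Proposition \ref{upper} and the definition of $G$, $\|S\|_4^4\le C_1t^4\,\#A$. Splitting the singular values of $S$ at $\varepsilon t$, we find
\[
c_1t^2\,\#A\le\varepsilon^2t^2k\,\#A+\rho(\varepsilon t,S)^{1/2}\bigl(C_1t^4\,\#A\bigr)^{1/2}.
\]
With $\varepsilon^2=c_1/2k$ this gives $\#A\le C\rho(\varepsilon t,S)\le C\rho(\varepsilon t,T)$. Consequently
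\[
2^{jp}\,\#\{w\in G:\beta_w>2^j\}\le C\sum_{i\ge0}2^{-ip}\cdot2^{(j+i)p}\rho(\varepsilon2^{j+i},T),\qquad j\in\mathbb Z.
\]
Convolution with $(2^{-ip})_{i\ge0}$ is bounded on $\ell^{q/p}(\mathbb Z)$. By (\ref{lorentz}), $\|1_G\beta\|_{p,q}\le C\|T\|_{p,q}$, and (\ref{good}) completes the proof.
\end{proof}

We say that $K$ has \emph{no cut points} if $K\setminus\{z\}$ is connected for every $z\in K$. In this case the measures $\lambda_j$ can be removed from the statement, by means of the following lemma.

\begin{lem}\label{irreducible}
If $K$ has no cut points, every bounded Borel function $b$ commuting with $F$ acts on $\cH$ as a scalar. In particular $F\ne1$.
\end{lem}
\begin{proof}
For $f\in\cF$ write $b\,\partial f=\partial\tilde f$. For $x\ne y$, the linear functional $\phi(f):=\tilde f(x)-\tilde f(y)$ is continuous for the energy and vanishes on constants.

Every $z\ne x,y$ is avoided by some arc from $x$ to $y$. If the support of $f$ misses this arc, then $\tilde f$ is constant on all small cells meeting the arc, so $\phi(f)=0$. By a piecewise harmonic partition of unity, $\phi(f)=0$ whenever $f$ vanishes near $x$ and $y$. If merely $f(x)=f(y)=0$, then $f-((-\varepsilon)\vee f\wedge\varepsilon)$ vanishes near these points and tends to $f$ in energy as $\varepsilon\to0$ [FOT, Theorem 1.4.2]. So $\phi(f)=0$ in this case too.

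Hence $\tilde f(x)-\tilde f(y)=t(x,y)(f(x)-f(y))$ for a symmetric function $t$. Given three distinct points, add the identities for $(x,y)$, $(y,z)$ and $(z,x)$, and choose $f$ with $f(x)=f(z)\ne f(y)$. This gives $t(x,y)=t(y,z)$, so $t$ is constant. Thus $b=t$ on $\partial\cF$, which generates $\cH$ as a module. Finally, $1_{K_1}$ is not a scalar, so $F\neq1$.
\end{proof}

\begin{thm}{\bf (Commutators and Besov spaces)}\label{besov}
Suppose that $K$ has no cut points, and let $\nu$ be any self-similar probability measure with positive weights $\nu_i$. Then for $0<p<\infty$ and $0<q\le\infty$
\[
\|[F,a]\|_{p,q}\asymp\bigl\|(\mo_\nu(a\circ F_w))_{w\in W_*}\bigr\|_{p,q},\qquad a\in C(K),
\]
with constants depending also on $\nu$. In particular, the class of continuous functions with $[F,a]\in\cL^{(p,q)}$ does not depend on $(D,\mathbf r)$.
\end{thm}
\begin{proof}
For a probability measure $\sigma$ put $a^\sigma_w:=\int a\circ F_w\,d\sigma$ and $x^\sigma_{wi}:=a^\sigma_{wi}-a^\sigma_w$. Outside $V_*$ we have
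\[
a\circ F_w-a_w^\sigma=\sum_{n\ge1}\sum_{s\in W_n}x^\sigma_{ws}1_{K_s},
\]
with uniform convergence. Let $\sigma'$ be $\nu$ or one of the $\lambda_j$. The Minkowski and Cauchy--Schwarz inequalities give $\mo_{\sigma'}(a\circ F_w)^2\le C\sum_{s\neq\emptyset}|s|^2\sigma'(K_s)(x^\sigma_{ws})^2$. The weight $|s|^2\sigma'(K_s)$ is admissible, so
\begin{equation}\label{change}
\|(\mo_{\sigma'}(a\circ F_w))_w\|_{p,q}\le C\|x^\sigma\|_{p,q}.
\end{equation}
We also have $|x^\nu_{wi}|\le\nu_i^{-1/2}\mo_\nu(a\circ F_w)$. Taking $\sigma=\nu$ and $\sigma'=\lambda_j$, we obtain the upper bound for $[F,a]$ from Theorem \ref{peller}.

For the lower bound consider the measures $(F_s)_*\lambda_j=\lambda_{U_s\zeta_j}$. Join two indices $(s,j)$ by an edge if their measures are not mutually singular. This countable graph is connected. Otherwise some Borel set $B$ would carry the measures of one component and be null for all the others. Then $1_B$ would be diagonal in the basis $(U_s\zeta_j)$ of $Q\cH$, with both eigenvalues $0$ and $1$. It would commute with $F$, contradicting Lemma \ref{irreducible}.

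For two probability measures that are not mutually singular,
\[
\Bigl|\int b\,d\sigma_1-\int b\,d\sigma_2\Bigr|\le(\sigma_1\wedge\sigma_2)(K)^{-1/2}\bigl(\mo_{\sigma_1}(b)+\mo_{\sigma_2}(b)\bigr).
\]
For each $i\in\cS$ fix a path in the graph from $(\emptyset,1)$ to $(i,1)$, and apply this inequality along the path to $b=a\circ F_w$. We get $|x^{\lambda_1}_{wi}|\le C\sum_{|s|\le L}\mo(a\circ F_{ws})$, with $C$ and $L$ independent of $a$ and $w$. Now use (\ref{change}) with $\sigma=\lambda_1$ and $\sigma'=\nu$, together with Theorem \ref{peller}.
\end{proof}

We can now say exactly how summable the module is, if the dense subalgebra may be chosen freely.

\begin{thm}{\bf (Dense summability)}\label{dense}

i) Let $\cJ$ be a two-sided ideal of bounded operators on $\cH$ not contained in $\cL^1$. Then the algebra $\{a\in C(K):[F,a]\in\cJ\}$ is dense in $C(K)$. In particular $(F,\cH)$ is densely $(1,\infty)$-summable.

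ii) If $K$ has no cut points, $a\in C(K)$ and $[F,a]\in\cL^1$, then $a$ is constant.
\end{thm}
\begin{proof}
i) Let $(s_j)_{j\ge1}$ be the singular values of a compact operator in $\cJ\setminus\cL^1$. A \emph{step function} is a finite linear combination of indicators of cylinders $[w]\subset\Sigma$. It acts on $\cH$, with $1_{[w]}$ acting as $1_{K_w}$. Its largest jump is
\[
J(\phi):=\max\{|\phi(\alpha)-\phi(\alpha')|:\pi(\alpha)=\pi(\alpha')\}.
\]
Given $a_0\in C(K)$ and $\varepsilon>0$, choose a step function $\phi_0$ within $\varepsilon/2$ of $a_0\circ\pi$. Then $J(\phi_0)\le\varepsilon$.

We construct step functions $\phi_n$ with $J(\phi_n)\le2^{-n}\varepsilon$ and $\|\phi_{n+1}-\phi_n\|_\infty\le2^{-n}\varepsilon$. Each difference $\phi_{n+1}-\phi_n$ will be a finite sum of terms $t_j1_{[w_j]}$. Over all the steps the index $j$ runs through $1,2,\dots$, and we shall have $|t_j|\le s_j$ and $|w_1|<|w_2|<\cdots$.

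Choose $l$, larger than the lengths used so far, such that $\phi_n$ is constant on the cylinders of length $l$. Then $\phi_n$ jumps only at points of $V_l$. These points have finitely many addresses, which lie in distinct cylinders of some length $l'\ge l$. Select one address $\alpha_x$ for each $x\in V_l$. For each address $\alpha$ of each $x\in V_l$ in turn, write
\[
\phi_n(\alpha_x)-\phi_n(\alpha)=\sum_jt_j,
\]
where $j$ runs over the next block of unused indices, the $t_j$ have the same sign, and $|t_j|\le\min(s_j,2^{-n-1}\varepsilon)$. This is possible because $\sum s_j=\infty$. For these $j$, let $w_j$ be a prefix of $\alpha$ longer than $l_j:=\max(l',|w_{j-1}|)$, and so long that $K_{w_j}\cap V_{l_j}=\{x\}$. (Here $w_0=\emptyset$.) Let $\phi_{n+1}$ be the sum of $\phi_n$ and all these terms $t_j1_{[w_j]}$.

Cylinders attached to different addresses are disjoint. Hence $\|\phi_{n+1}-\phi_n\|_\infty\le J(\phi_n)$, and $\phi_{n+1}$ has no jump on $V_l$. If a new term $1_{[w_j]}$ jumps at a point $y\notin V_l$, then $y\in V_{|w_j|}$, so $y$ lies in none of the later cells of this step. Thus at most one new term jumps at $y$, and $J(\phi_{n+1})\le2^{-n-1}\varepsilon$.

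The uniform limit of the $\phi_n$ is continuous, and constant on the fibres of $\pi$. So it equals $a\circ\pi$ for some $a\in C(K)$, and $\|a-a_0\|_\infty\le3\varepsilon$.

For $i<j$, the norm of $EU_{w_i}^*U_{w_j}E$ decays exponentially in $j-i$ by Lemma \ref{weight}. By Schur's test, $B(\eta_j):=\sum_jU_{w_j}\eta_j$ defines a bounded operator $B:\bigoplus_j\cH_0\to\cH$. By (\ref{cell}),
\[
T(a)=T(\phi_0)+PB\operatorname{diag}(t_j)B^*Q .
\]
The first term has finite rank. The second is in $\cJ$, since $|t_j|\le s_j$ and $\dim\cH_0<\infty$.

ii) By Theorem \ref{besov} and its proof, $x^\nu\in\ell^1$. The set $a(K_w)$ lies within the distance $\sum_{v>w}|x_v^\nu|$ of $a_w^\nu$. So the interval $a(K)$ has length at most $2\sum_{|v|>n}|x^\nu_v|$ for every $n$, and it is a point.
\end{proof}

Some hypothesis is needed in ii) and in Theorem \ref{besov}, since $F=1$ on trees.

\section{The Optimal Ideal for Functions of Finite Energy.}

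Let $A_w$ be the map $h\mapsto h\circ F_w$ on the $d$-dimensional space of harmonic functions modulo constants, with the norm $\|h\|=\cE[h]^{1/2}$. Note that $\|A_w\|\le r_w^{1/2}$.

\begin{defn}{\bf (Critical exponent)}
$\delta:=\inf\{p>0:\sum_{w\in W_*}\|A_w\|^p<\infty\}$.
\end{defn}

This is the zero of the pressure function of the matrices $A_i$. By Theorem \ref{peller}, piecewise harmonic functions have commutators in $\cL^p$ for all $p>\delta$, a fact essentially due to [IRT]. We need to know that $\delta$ is strictly smaller than $d_S$ in every nontrivial case.

\begin{lem}\label{gap}
If $F\ne1$, then $1\le\delta<d_S$.
\end{lem}
\begin{proof}
As $K$ is connected, $\osc(h)\le\sum_{w\in W_n}\osc(h\circ F_w)$ for all $n$. So $\delta\ge1$.

We next show that $d_H>1$. Suppose on the contrary that $\sum_ir_i\le1$. Let $R$ be the maximum of $\osc(h)/\|h\|$ over nonconstant harmonic $h$, and let $h$ be a maximizer of norm one. Then
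\[
R=\osc(h)\le\sum_i\osc(h\circ F_i)\le R\sum_i\cE[h\circ F_i]^{1/2}\le R\Bigl(\sum_ir_i\Bigr)^{1/2}\le R,
\]
so equality holds throughout. Thus each $h\circ F_i$ is nonconstant and is again a maximizer, and the intervals $h(K_i)$ have disjoint interiors. By induction, for each $n$ the intervals $h(K_w)$, $w\in W_n$, are nondegenerate and have disjoint interiors. It follows that $h$, and likewise each $h\circ F_i$, attains its minimum at a single point. Order the cells $K_i$ according to the intervals $h(K_i)$. Each cell then meets the union of the previous ones in at most one point. So $\#V_1\ge N(d+1)-(N-1)$, and $k=0$ by (\ref{dimZ}). This contradicts $F\ne1$.

For $\|h\|=1$ put
\[
H_n(h):=\sum_{w\in W_n}\|A_wh\|^{d_S}=\sum_{w\in W_n}\bigl(r_w^{d_H}\bigr)^{1-\frac{d_S}2}\bigl(r_w^{-1}\cE[h\circ F_w]\bigr)^{\frac{d_S}2}.
\]
By H\"older's inequality $H_n(h)\le1$, with equality only if $\cE[h\circ F_w]=r_w^{1+d_H}$ for all $w\in W_n$. Applying $H_1\le1$ to the functions $A_wh$, we also get $H_{n+1}\le H_n$.

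Suppose that $H_n(h)=1$ for all $n$. For $x\in V_0$ let $\psi_n$ be the $n$-harmonic function equal to $1$ at $x$ and to $0$ on $V_n\setminus\{x\}$. It is supported by at most $\#\mathcal P$ cells of level $n$. Since $\psi_n-\psi_0\in\cF_0$,
\[
|\cE(h,\psi_0)|=|\cE(h,\psi_n)|\le C\max_{w\in W_n}r_w^{-1}r_w^{(1+d_H)/2}\longrightarrow0,
\]
because $d_H>1$. So $h$ is orthogonal to all harmonic functions, which is absurd.

The increasing open sets $\{H_n<1\}$ therefore cover the unit sphere, and $\max H_n<1$ for some $n$. By continuity there are $p<d_S$ and $\theta<1$ such that $\sum_{w\in W_n}\|A_wh\|^p\le\theta\|h\|^p$ for all $h$. Iterating, we get $\delta\le p$.
\end{proof}

Put $\underline r:=\min_ir_i$, $\bar r:=\max_ir_i$ and $M:=\bar r^{-d_H}>1$. The next lemma shows that the part of a function which lives at the resistance scale $\bar r^j$ mainly affects the singular values of index about $M^j$.

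\begin{lem}\label{layers}
Suppose $F\ne1$, and let $\cG\subset\cF_0$ be a finite dimensional space of piecewise harmonic functions. There are $\varepsilon>0$ and $C=C(\cG)$ with the following property. For $j\ge0$ let $\Lambda_j$ be an antichain of words with $\underline r\,\bar r^j\le r_u\le\bar r^j$, and let $a_j=\sum_{u\in\Lambda_j}f_{j,u}^{[u]}$ with $f_{j,u}\in\cG$. If $a=\sum_ja_j$ converges uniformly, then
\[
n^{1/d_S}\mu_n(T(a))\le C\sum_{j\ge0}\min\Bigl(\frac{M^j}n,\frac n{M^j}\Bigr)^{\varepsilon}\cE[a_j]^{1/2},\qquad n\ge1.
\]
\end{lem}
\begin{proof}
Fix $p\in(\delta,d_S)$, so that $1<p<2$, and let $\gamma\in\{p,2\}$. By (\ref{inv}),
\[
T(a_j)=P\Bigl(\sum_{u\in\Lambda_j}U_u\bigl(Pf_{j,u}(Q+E)\bigr)U_u^*\Bigr)Q ,
\]
and the inner sum is a direct sum. For $f\in\cG$ the operator $Pf(Q+E)$ is in $\cL^\gamma$. As $\cG$ is finite dimensional, its norm is at most $C\cE[f]^{1/2}$. We have $\#\Lambda_j\le CM^j$, because $\sum_{u\in\Lambda_j}r_u^{d_H}\le1$. We also have $\sum_u\cE[f_{j,u}]\le\bar r^j\cE[a_j]$. By H\"older's inequality,
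\[
\|T(a_j)\|_\gamma\le CM^{j(\frac1\gamma-\frac12)}\bar r^{j/2}\cE[a_j]^{1/2}=CM^{j(\frac1\gamma-\frac1{d_S})}\cE[a_j]^{1/2}.
\]
Let $S_1$ be the sum of the $T(a_j)$ with $M^j\le n$, and let $S_2$ be the sum of the others. Then
\[
\mu_n(T(a))\le\mu_{\lceil n/2\rceil}(S_1)+\mu_{\lceil n/2\rceil}(S_2)\le2n^{-1/p}\|S_1\|_p+2n^{-1/2}\|S_2\|_2 .
\]
The assertion follows with $\varepsilon=\min(\frac1p-\frac1{d_S},\frac1{d_S}-\frac12)$.
\end{proof}

This leads to the sharp form of [CS2, Theorem 3.8].

\begin{thm}{\bf (The optimal ideal)}\label{energy}
Let $(D,\mathbf r)$ be a regular harmonic structure on a connected p.c.f. self-similar structure.

i) For all $a\in\cF$ one has $[F,a]\in\cL^{(d_S,2)}$, and
\[
\sum_{n\ge1}n^{\frac2{d_S}-1}\mu_n([F,a])^2\le C\,\cE[a].
\]

ii) Suppose $F\ne1$. For every nonincreasing sequence $(s_n)\in\ell^{(d_S,2)}$ there is $a\in\cF_0$ with $\mu_n([F,a])\ge s_n$ for all $n\ge1$. Hence $\cL^{(d_S,2)}$ is the smallest two-sided ideal containing $[F,a]$ for all $a\in\cF$.
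\end{thm}
\begin{proof}
We may assume $F\ne1$.

i) By the Hodge decomposition, $a=h+\sum_uf_u^{[u]}$, where $h$ is harmonic and the $f_u\in\cF_0$ are $1$-harmonic. The series is orthogonal for $\cE$, and it converges in energy and uniformly. By Lemma \ref{gap}, $\|T(h)\|_{d_S,2}\le C\cE[h]^{1/2}$.

Group the other terms according to the antichains $\Lambda_j=\{u:\bar r^{j+1}<r_u\le\bar r^j\}$. This gives $a-h=\sum_ja_j$, with $\sum_j\cE[a_j]\le\cE[a]$. The numbers $\kappa_{n,j}:=\min(M^j/n,n/M^j)^\varepsilon$ satisfy $\sum_j\kappa_{n,j}\le C$ and $\sum_nn^{-1}\kappa_{n,j}\le C$. Lemma \ref{layers} and the Cauchy--Schwarz inequality give
\[
\sum_nn^{\frac2{d_S}-1}\mu_n(T(a-h))^2\le C\sum_n\frac1n\sum_j\kappa_{n,j}\cE[a_j]\le C\cE[a].
\]

ii) We first find a piecewise harmonic $f\in\cF_0$ and unit vectors $\zeta\in\cZ$, $\xi\in P_0\cH$ with $\langle f\zeta,\xi\rangle\ne0$. Take any unit vector $\zeta\in\cZ$, and $v\in W_{n_0}$ with $U_v^*\zeta\ne0$. By Lemma \ref{extension} there is $\xi\in P_0\cH$ with $U_v^*\xi=U_v^*\zeta$, so that $\langle1_{K_v}\zeta,\xi\rangle\ne0$. We normalize $\xi$. Consider the $n$-harmonic functions equal to $1$ on $(V_n\cap K_v)\setminus V_{n_0}$ and to $0$ on the rest of $V_n$. They lie in $\cF_0$ and converge boundedly to $1_{K_v}$ outside $V_{n_0}$. For large $n$ any of them serves as $f$.

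Let $\varepsilon$ be given by Lemma \ref{layers} for $\cG=\R f$. The sequence $b_j:=M^{j/d_S}s_{\lceil M^j\rceil}$ is in $\ell^2$. So is its majorant $\bar b_j:=\sum_iM^{-\varepsilon|i-j|/2}b_i$, which satisfies $\bar b_j\le M^{\varepsilon|j-l|/2}\bar b_l$. Let $\Lambda_j$ be the antichain of the minimal words $u$ with $r_u\le\bar r^j$. Then $r_u\ge\underline r\,\bar r^j$ on $\Lambda_j$ and $\sum_{u\in\Lambda_j}r_u^{d_H}=1$, so $M^j\le\#\Lambda_j\le CM^j$. For a large integer $L$ put
\[
a_j:=M^{-j/d_S}\,\bar b_j\sum_{u\in\Lambda_j}f^{[u]},\qquad a:=\sum_{j\in\{0,L,2L,\dots\}}a_j .
\]
We have $\cE[a_j]\le CM^{-2j/d_S}\bar b_j^2\,M^j\bar r^{-j}=C\bar b_j^2$. Since $f$ is piecewise harmonic, $\partial a_j$ has components only in spaces $U_v\cX$ with $c\bar r^j\le r_v\le\bar r^j$. So for large $L$ the terms of the series are orthogonal, and $a\in\cF_0$.

Let $l$ be a multiple of $L$. The families $(U_u\zeta)_{u\in\Lambda_l}$ in $Q\cH$ and $(U_u\xi)_{u\in\Lambda_l}$ in $P\cH$ are orthonormal. The matrix of $T(a_l)$ between them is $M^{-l/d_S}\bar b_l\langle f\zeta,\xi\rangle$ times the identity. Put $n_l:=\lceil M^l/2\rceil$, so that $2n_l-1\le\#\Lambda_l$. Applying Lemma \ref{layers} to $a-a_l$, we get
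\[
\begin{split}
\mu_{n_l}(T(a))&\ge\mu_{2n_l-1}(T(a_l))-\mu_{n_l}(T(a-a_l))\\
&\ge M^{-l/d_S}\,\bar b_l\Bigl(|\langle f\zeta,\xi\rangle|-C\sum_{i\ge1}M^{-\varepsilon iL/2}\Bigr),
\end{split}
\]
with $C$ independent of $L$. Fix $L$ so large that the bracket is positive.

Given $n\ge1$, choose $j$ with $M^j\le n<M^{j+1}$, and let $l$ be the least multiple of $L$ with $M^l\ge2M^{j+1}$. Then $n\le n_l$, and $l-j$ is bounded. Therefore
\[
\mu_n(T(a))\ge cM^{-l/d_S}\bar b_l\ge c'M^{-j/d_S}b_j\ge c's_n .
\]
A multiple of $a$ has the required property.
\end{proof}

\begin{cor}{\bf (Vanishing of the $d_S$-energy)}
For every $a\in\cF$ one has $\mu_n([F,a])=o(n^{-1/d_S})$. Consequently $\Phi^{d_S}_\omega(a)=\tau_\omega(|[F,a]|^{d_S})=0$ for every Dixmier trace $\tau_\omega$. If $F\ne1$, there is nevertheless $a\in\cF$ with $[F,a]\notin\cL^{d_S}$.
\end{cor}
\begin{proof}
By monotonicity, $n^{2/d_S}\mu_n^2\le C\sum_{n/2\le j\le n}j^{2/d_S-1}\mu_j^2$, which tends to $0$. For the last assertion take $s_n=(n\log(n+1))^{-1/d_S}$, which is in $\ell^{(d_S,2)}$ because $d_S<2$.
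\end{proof}

\begin{rem}
In the arXiv version of [CS2] the summability is stated for the spectral exponent $d_S(\mu)$ of an arbitrary self-similar measure $\mu$, defined by $\sum_i(r_i\mu_i)^{d_S(\mu)/2}=1$. By H\"older's inequality $d_S(\mu)<d_S$ unless $\mu_i=r_i^{d_H}$ for all $i$. The corollary shows that, when $F\ne1$, the statement holds only for these weights.
\end{rem}

\section{Conformal Energy at the Critical Exponent.}

In this section $K$ has no cut points, so that $1\le\delta<d_S$ by Lemmas \ref{irreducible} and \ref{gap}. Let $\cA$ be the dense subalgebra of $C(K)$ generated by the piecewise harmonic functions. Fix a basis $h_1,\dots,h_d$ of the harmonic functions modulo constants, and put $\Xi(p):=\sum_j\|[F,h_j]\|_p^p$. We obtain a nonzero energy by normalizing with this series, as one does in the construction of Patterson measures [Pa].

\begin{thm}{\bf (Conformal energy)}\label{conformal}
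One has $[F,a]\in\cL^p$ for all $a\in\cA$ if and only if $p>\delta$. Let $\omega$ be an ultrafilter on $(\delta,2]$ converging to $\delta$, and put
\[
\Psi_\omega(a):=\lim_{p\to\omega}\frac{\Tr\bigl(|[F,a]|^p\bigr)}{\Xi(p)},\qquad a\in\cA.
\]
Then $\Psi_\omega^{1/\delta}$ is a finite seminorm on $\cA$, not identically zero, and
\[
\Psi_\omega(a)=\sum_{i=1}^N\Psi_\omega(a\circ F_i),\qquad a\in\cA.
\]
\end{thm}
\begin{proof}
For $p>\delta$ the commutators are in $\cL^p$, by Theorem \ref{peller} and the Leibniz rule. For every $n$ we have $\sum_{w\in W_n}\|A_w\|^\delta\ge1$. Otherwise this sum would be less than $1$ for some exponent $p<\delta$ too, and submultiplicativity would give $\sum_w\|A_w\|^p<\infty$. As $\mo_\nu$ is a norm on the harmonic functions modulo constants, Theorem \ref{besov} gives $\Xi(\delta)=\infty$. This proves the first assertion, and it shows that $\Xi(p)\to\infty$ as $p\downarrow\delta$.

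The functional $|a|_\omega:=\lim_\omega\Xi(p)^{-1/p}\|[F,a]\|_p$ is a seminorm on $C(K)$, possibly taking the value $\infty$, and $\Psi_\omega(a)=|a|_\omega^\delta$. By (\ref{selfsim}), $\|[F,a]\|_p$ differs from $(\sum_i\|[F,a\circ F_i]\|_p^p)^{1/p}$ by at most $2\|[Z,a]\|_1$. Since $\Xi(p)\to\infty$, the self-similarity follows.

By construction $\sum_j|h_j|_\omega^\delta=1$. So $|\cdot|_\omega$ is not zero, and it is finite on harmonic functions. By self-similarity it is finite on piecewise harmonic functions. It is finite on $\cA$, because $|ab|_\omega\le\|a\|_\infty|b|_\omega+\|b\|_\infty|a|_\omega$.
\end{proof}

To identify this energy with a Dixmier trace we use the following condition.

\begin{defn}{\bf (Irreducibility and proximality)}
The harmonic structure satisfies \emph{condition i-p} if $d\ge2$, the $A_i$ are invertible, no finite union of nonzero proper subspaces is invariant under all the $A_i$, and some $A_w$ has a unique and simple eigenvalue of largest modulus.
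\end{defn}

The Sierpinski gasket has no cut points, and its standard harmonic structure satisfies i-p. Indeed $d=2$, and $A_i$ has the eigenvalues $3/5$ and $1/5$. Its eigenlines consist of the functions that are even, respectively odd, for the reflection fixing the $i$-th corner. A finite invariant set of lines would consist of common eigenlines of $A_1$ and $A_2$, and there are none.

Regard functions $\varphi$ on the projective space as even functions, homogeneous of degree $0$. For $\|h\|=1$, $z\in\mathbb C$ and $p>0$ put
\[
\cR_z\varphi(h):=\sum_i\|A_ih\|^z\varphi(A_ih),\qquad \kappa(p):=\lim_{n\to\infty}\Bigl(\sum_{w\in W_n}\|A_w\|^p\Bigr)^{1/n}.
\]
We use the following result, applied to the uniform probability on the $A_i$.

\begin{thm}{\bf [GL, Theorem A] (Spectral gap)}\label{GL}
Assume i-p. Then $\kappa$ is analytic on $(0,\infty)$. For $p>0$, the operator $\cR_p$ has a positive continuous eigenfunction $e_p$ with eigenvalue $\kappa(p)$, unique up to a factor. On the H\"older functions of a sufficiently small exponent, $\kappa(p)$ is a simple eigenvalue of $\cR_p$, and the rest of the spectrum lies in a strictly smaller disc. For a suitable normalization of $e_p$, the eigenprojection is $\varphi\mapsto\sigma_p(\varphi)e_p$, with $\sigma_p$ a probability measure. For real $t\ne0$, the spectral radius of $\cR_{p+it}$ is less than $\kappa(p)$.
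\end{thm}

Since $\kappa(p+t)\le\bar r^{t/2}\kappa(p)$ for $t>0$, we have $\kappa(\delta)=1$ and $\kappa'(\delta)<0$. Put $e(h):=\|h\|^\delta e_\delta(h)$ and $e(0)=0$, so that $e(h)=\sum_ie(h\circ F_i)$. Let $Hb$ denote the harmonic function which agrees with $b$ on $V_0$.

\begin{thm}{\bf (Weyl law)}\label{weyl}
Suppose that $K$ has no cut points and that i-p holds, as on the Sierpinski gasket. There is $c_0>0$ such that for all $a\in\cA$ the following limits exist, are finite and agree:
\[
\Phi(a):=\lim_{n\to\infty}n\,\mu_n([F,a])^\delta=c_0\lim_{l\to\infty}\sum_{w\in W_l}e\bigl(H(a\circ F_w)\bigr).
\]
In particular $\Phi(a)>0$ for every nonconstant piecewise harmonic $a$. Moreover $\tau_\omega(|[F,a]|^\delta)=\Phi(a)$ for every Dixmier trace, and $\Psi_\omega=\Phi/\sum_j\Phi(h_j)$ for every ultrafilter as above.
\end{thm}
\begin{proof}
We prove the equivalent statement for $\lim_{t\to0}t^\delta\rho(t,[F,a])$, beginning with a nonconstant harmonic function $h$.

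For a H\"older function $\varphi\ge0$ and $\operatorname{Re}z>\delta$,
\[
\sum_w\|A_wh\|^z\varphi(A_wh)=\|h\|^z\bigl((1-\cR_z)^{-1}\varphi\bigr)(h).
\]
The operator $\cR_z$ is an entire function of $z$. By Theorem \ref{GL} and analytic perturbation theory, the right side extends holomorphically across the line $\operatorname{Re}z=\delta$, except for a pole of order at most one at $\delta$, with residue $e(h)\sigma_\delta(\varphi)/|\kappa'(\delta)|$. The Wiener--Ikehara theorem gives
\[
\lim_{t\to0}t^\delta\sum_{w:\,\|A_wh\|>t}\varphi(A_wh)=\frac{e(h)\,\sigma_\delta(\varphi)}{\delta\,|\kappa'(\delta)|}.
\]
Let $g$ be a bounded, continuous, even function which vanishes near $0$. On any ball, $g$ is a uniform limit of linear combinations of functions $\varphi(x)1_{\{\|x\|>R\}}$. The case $\varphi=1$ controls the part outside a large ball. Hence
\begin{equation}\label{renewal}
\lim_{t\to0}t^\delta\sum_wg(A_wh/t)=I(g)\,e(h),
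\end{equation}
where the number $I(g)$ does not depend on $h$.

Let $\chi$ be continuous and nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on $[1+\varepsilon,\infty)$. Put
\[
g(h):=\Tr\chi(|[F,h]|)-\sum_i\Tr\chi(|[F,A_ih]|).
\]
This function is continuous and even, and it vanishes near $0$. By (\ref{selfsim}),
\begin{equation}\label{count}
\Bigl|\rho(t,[F,a])-\sum_i\rho(t,[F,a\circ F_i])\Bigr|\le2k,\qquad a\in C(K),\quad t>0.
\end{equation}
As $\Tr\chi(|S|)=\int\rho(t,S)\,d\chi(t)$, it follows that $|g|\le2k$. Telescoping gives $\Tr\chi(|[F,h]|/t)=\sum_wg(A_wh/t)$. This quantity lies between $\rho((1+\varepsilon)t,[F,h])$ and $\rho(t,[F,h])$. So (\ref{renewal}) yields
\[
(1+\varepsilon)^{-\delta}\limsup_{t\to0}t^\delta\rho(t,[F,h])\le I(g)\,e(h)\le\liminf_{t\to0}t^\delta\rho(t,[F,h]).
\]
Letting $\varepsilon\to0$, we find that $\Phi(h)$ exists and equals $c_0e(h)$, for a constant $c_0\ge0$.

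We show that $c_0>0$. By Theorem \ref{dense} ii), $T(h)$ has infinite rank, so $P_0hQ\ne0$. By finite dimensionality, $\|P_0hQ\|\ge c\|h\|$ for all harmonic $h$. For small $t$, let $\Lambda$ be the antichain of the minimal words with $\|A_wh\|\le t$. From $\sum_{w\in\Lambda}e(A_wh)=e(h)$ we get $\#\Lambda\ge c\,e(h)t^{-\delta}$. The invertibility of the $A_i$ gives $\|A_wh\|\ge ct$ on $\Lambda$. Compressed between the spaces $\bigoplus_{w\in\Lambda}U_wQ\cH$ and $\bigoplus_{w\in\Lambda}U_wP_0\cH$, the operator $T(h)$ becomes $\bigoplus_{w\in\Lambda}P_0(A_wh)Q$. Hence $\rho(c't,T(h))\ge\#\Lambda$ for some $c'>0$, and $c_0>0$.

Now let $a\in\cA$, and let $a_l$ be the $l$-harmonic function which agrees with $a$ on $V_l$. By (\ref{count}), $\Phi(a_l)$ exists and equals $c_0\sum_{w\in W_l}e(H(a\circ F_w))$. Denote by $\overline\Phi(b)$ and $\underline\Phi(b)$ the upper and lower limits of $t^\delta\rho(t,[F,b])$. We claim that $\overline\Phi(a-a_l)\to0$.

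Write $a$ as a polynomial in piecewise harmonic functions $f_1,\dots,f_J$. The constants below may depend on this representation. For $w\in W_l$ with $l$ large, each $f_j\circ F_w$ is a constant plus a harmonic function $g_j$ with a zero. Put $\epsilon_w:=\sum_j\cE[g_j]^{1/2}$. Both $\|g_j\|_\infty$ and $\|[F,g_j]\|_{\delta,\infty}$ are at most $C\epsilon_w$. By Taylor's formula, $a\circ F_w$ is a harmonic function plus a remainder $R_w$, which is a combination with bounded coefficients of monomials of degree at least $2$ in the $g_j$. By the Leibniz rule, $\|R_w\|_\infty$ and $\|[F,R_w]\|_{\delta,\infty}$ are at most $C\epsilon_w^2$. So $\|[F,HR_w]\|_{\delta,\infty}\le C\epsilon_w^2$ too. Since $(a-a_l)\circ F_w=R_w-HR_w$ and $\delta\ge1$, (\ref{count}) gives
\[
\overline\Phi(a-a_l)\le C\sum_{w\in W_l}\epsilon_w^{2\delta}\le C\sum_{w\in W_l}\epsilon_w^2\le C\bar r^{\,l}\sum_j\cE[f_j].
\]
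This proves the claim.

We conclude by the perturbation argument of Birman and Solomyak [BS]. For $0<\theta<1$, the inequality $\rho(t,S+S')\le\rho((1-\theta)t,S)+\rho(\theta t,S')$ gives
\[
\begin{split}
\overline\Phi(a)&\le(1-\theta)^{-\delta}\Phi(a_l)+\theta^{-\delta}\overline\Phi(a-a_l),\\
\Phi(a_l)&\le(1-\theta)^{-\delta}\underline\Phi(a)+\theta^{-\delta}\overline\Phi(a-a_l).
\end{split}
\]
Let $l\to\infty$ and then $\theta\to0$. We obtain $\overline\Phi(a)=\underline\Phi(a)=\lim_l\Phi(a_l)<\infty$.

Finally, $n\mu_n([F,a])^\delta\to\Phi(a)$ implies that $(\log n)^{-1}\sum_{j\le n}\mu_j([F,a])^\delta\to\Phi(a)$, and that $(p-\delta)\Tr(|[F,a]|^p)\to\delta\,\Phi(a)$ as $p\downarrow\delta$. These two limits give the last assertions.
\end{proof}

\end{document}
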